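\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{lemmaA}{Lemma 2.1}
\newtheorem*{lemmaB}{Lemma 2.2}
\newtheorem*{lemmaC}{Lemma 2.3}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{remarku}{Remark}

\begin{document}
\title{A Weighted H\"older Inequality for Shifted Convolution Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holowinsky proved that the Hecke eigenvalues of a Maass cusp form for ${\rm SL}_2(\mathbb{Z})$ satisfy $\sum_{n\leqslant x}|\lambda(n)\lambda(n+\ell)|\ll x(\log x)^{-1/7}$ for each fixed $\ell\neq0$. We give a short proof, with exponent $1/6$ and uniformly in the shift. H\"older's inequality moves the shift onto an auxiliary weight, whose shifted sum can be multiplied out directly. We need no sieve theorem and no information about the eigenvalues in arithmetic progressions.
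\end{abstract}

\section{Introduction}
Let $u$ be a Hecke-Maass cusp form for ${\rm SL}_2(\mathbb{Z})$ with Hecke eigenvalues $\lambda(n)$. This paper concerns the \textit{shifted convolution sums} of absolute values
\begin{equation*}
S_\ell(x):=\sum_{n\leqslant x}|\lambda(n)\lambda(n+\ell)|,
\end{equation*}
where $\ell\neq0$ and both $n$ and $n+\ell$ are positive. Cauchy's inequality and Rankin-Selberg theory give $S_\ell(x)\ll x$. Holowinsky ([Ho1], Theorem 1) improved this to $S_\ell(x)\ll_{u,\ell}x(\log x)^{-\delta}$, with $\delta>0$ absolute. The saving arises because $|\lambda(p)|$ is less than $1$ on average, while the small prime factors of $n$ and of $n+\ell$ are nearly independent. The obstacle is that $\lambda(p)$ is not known to be bounded.

Our proof treats the shift and the unboundedness in separate sums. For any positive function $g$ we have $|\lambda|=g^{2/3}(\lambda^6/g^4)^{1/6}$. For $1\leqslant\ell\leqslant x$, H\"older's inequality with exponents $3/2$, $6$, $6$ therefore gives
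\begin{equation}
S_\ell(x)\leqslant\bigg(\sum_{n\leqslant x}g(n)g(n+\ell)\bigg)^{2/3}\bigg(\sum_{n\leqslant 2x}\frac{\lambda^6(n)}{g^4(n)}\bigg)^{1/3}.\label{holder}
\end{equation}
We take $g(n)$ to be multiplicative and to depend only on which small primes divide $n$. The first sum is then evaluated by the Chinese remainder theorem. The second is an unshifted sum of a multiplicative function, for which averages over primes are enough. With a suitable $g$ the two sums save $(\log x)^{1/5}$ and $(\log x)^{1/10}$, and we obtain the following.

\begin{theorem1}
Let $u$ be a Hecke-Maass cusp form for ${\rm SL}_2(\mathbb{Z})$. For all $x\geqslant2$ and all integers $\ell$ with $0<|\ell|\leqslant x$,
\begin{equation*}
\sum_{n\leqslant x}|\lambda(n)\lambda(n+\ell)|\ll_u\frac{x}{(\log x)^{1/6}}.
\end{equation*}
\end{theorem1}

\begin{remark}
This contains Holowinsky's theorem, since the sum is $O_{u,\ell}(1)$ when $x<|\ell|$. He obtains $\delta=1/7$, and his proof allows any $\delta<1/6$. He also mentions, without details, a possible improvement to about $1/5$, which we do not claim.
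\end{remark}

\begin{remark}
The implied constant does not depend on $\ell$. As in [Ho1], it does depend on $u$, so the theorem does not by itself imply Quantum Unique Ergodicity.
\end{remark}

\subsection{Facts about automorphic forms}
The function $\lambda$ is real and multiplicative, and
\begin{equation}
\lambda(p^\nu)=\alpha_p^{\nu}+\alpha_p^{\nu-2}+\cdots+\alpha_p^{-\nu}\label{hecke}
\end{equation}
for some complex number $\alpha_p$ with $|\alpha_p|\geqslant1$. We quote two further facts. The first is the bound of Kim and Sarnak [K-Sa],
\begin{equation}
|\alpha_p|\leqslant p^{7/64}\leqslant p^{1/9}.\label{KS}
\end{equation}
The second is that, as $y\to\infty$,
\begin{equation}
\sum_{p\leqslant y}\lambda^{2j}(p)\log p\sim c_jy\quad(0\leqslant j\leqslant3),\qquad(c_0,c_1,c_2,c_3)=(1,1,2,5).\label{PNT}
\end{equation}

This is a standard consequence of the prime number theorem for Rankin-Selberg $L$-functions. In the form given by Wu and Ye [W-Y], that theorem states that $\sum_{p\leqslant y}|a_\pi(p)|^2\log p\sim y$ for every self-dual unitary cuspidal representation $\pi$ of ${\rm GL}_m$ over $\mathbb{Q}$ with $m\leqslant4$. It applies to $u$, to ${\rm sym}^2u$ by [G-J], and to ${\rm sym}^3u$ by [K-Sh]. The two lifts are cuspidal because there are no non-trivial self-twists at level one. Thus $\lambda(p)$, $\lambda^2(p)-1$ and $\lambda^3(p)-2\lambda(p)$ all have mean square $1$, which gives (\ref{PNT}). See also the proof of Proposition 3.1 in [F-G].

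By partial summation, (\ref{PNT}) implies
\begin{align}
\sum_{p\leqslant y}\frac{\lambda^{2j}(p)}{p}&\sim c_j\log\log y&&(0\leqslant j\leqslant3),\label{mertens}\\
\sum_{v<p\leqslant w}\frac{1+\lambda^6(p)}{p}&\ll_u1+\log\frac{\log w}{\log v}&&(2\leqslant v\leqslant w).\label{range}
\end{align}

\subsection{Earlier work and Quantum Unique Ergodicity}
Holowinsky studied $S_\ell(x)$ as an approach to Quantum Unique Ergodicity. In [Ho1] he factors $n$ and $n+\ell$ into smooth and rough parts, and discards the terms where a smooth part is large or a rough part is not square-free. He then applies two linear sieves at once. These require an asymptotic formula for a variant of $\lambda^2(n)$ in arithmetic progressions, which comes from twisted Rankin-Selberg $L$-functions. For holomorphic forms one may instead use the large sieve [Ho2] or the theorem of Nair and Tenenbaum [N-T], but both routes rely on Deligne's bound.

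The work closest to ours is that of Huang ([Hu], \S4) and Zenz ([Ze], \S3) on effective Quantum Unique Ergodicity. Both also report independent work of Thorner, which we have not seen. Their problem is harder, as it requires uniformity in $u$. Their bounds are stated only when $L({\rm sym}^2u,1)$ is small, but their arguments adapt to a fixed form. The idea of using H\"older's inequality and a high moment in place of the twisted $L$-functions appears in both papers, and Huang sets aside the primes dividing the shift as we do. After removing the integers with a large smooth part, they use an eighth moment for the rough parts and an upper-bound sieve for each pair of smooth parts.

The new ingredient here is the weight in (\ref{holder}), which need not be a power of $|\lambda|$ at the smooth part of $n$. We choose it to ignore multiplicities, so that it has a simple expansion over square-free divisors, and we sum it over all $n\leqslant x$. There is then no exceptional set, no sum over pairs of smooth parts and no appeal to an upper-bound sieve. The weight also shares the small primes between the two factors of (\ref{holder}). This makes the eighth moment unnecessary and takes the exponent past $1/7$ (see the remark in \S3.1). The techniques in the three lemmas below are classical, and are credited where they are proved.

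\section{Proof of Theorem 1, the weight method}
Interchanging $n$ and $n+\ell$ if necessary, we may suppose that $1\leqslant\ell\leqslant x$. We may also suppose that $x$ is large in terms of $u$. Implied constants and $o(1)$ terms may depend on $u$, but not on $\ell$. The lemmas stated in this section are proved in \S3 and \S4.

\subsection{Choosing the weight}
Set
\begin{equation*}
L:=\log\log x,\qquad z:=x^{1/L^2},\qquad P:=\prod_{p\leqslant z,\ p\nmid\ell}p,\qquad\varepsilon:=10^{-3},
\end{equation*}
and define the multiplicative functions
\begin{equation*}
g(n):=\prod_{p\mid(n,P)}\big(|\lambda(p)|^{6/5}+\varepsilon\big),\qquad F(n):=\frac{\lambda^6(n)}{g^4(n)}.
\end{equation*}
The exponent $6/5$ balances $g(p)$ against $F(p)$, and $\varepsilon$ keeps $g(p)$ away from zero. We need the following estimates for sums over primes.

\begin{lemmaA}
There is an absolute constant $\kappa<0.899$ such that
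\begin{equation}
\sum_{p\leqslant x}\frac{|\lambda(p)|^{6/5}}{p}\leqslant(\kappa+o(1))L.\label{frac}
\end{equation}
Moreover,
\begin{equation}
\sum_{p\leqslant2x,\ p\nmid P}\frac{1+\lambda^6(p)}{p}=o(L)\label{omitted}
\end{equation}
and
\begin{equation}
\sum_p\sum_{\nu\geqslant2}\frac{\lambda^6(p^\nu)\log p^\nu}{p^\nu}<\infty.\label{powers}
\end{equation}
\end{lemmaA}

By (\ref{mertens}) and (\ref{omitted}) we have $\sum_{p\mid P}1/p=(1+o(1))L$. Also $F(p)\leqslant g(p)$ for $p\mid P$, and $F(p)=\lambda^6(p)$ for $p\nmid P$. Since $\kappa+\varepsilon<9/10$, it follows from (\ref{frac}) and (\ref{omitted}) that, for large $x$,
\begin{equation}
\sum_{p\mid P}\frac{g(p)-1}{p}\leqslant-\frac{L}{10}\qquad\textnormal{and}\qquad\sum_{p\leqslant2x}\frac{F(p)}{p}\leqslant\frac{9L}{10}.\label{means}
\end{equation}

\subsection{The shifted sum in (\ref{holder})}
\begin{lemmaB}
Let $1\leqslant\ell\leqslant x$ and $z\geqslant3$, and let $P$ be a product of distinct primes $p\leqslant z$ not dividing $\ell$. For any real numbers $h(p)$, the function $g(n)=\prod_{p\mid(n,P)}(1+h(p))$ satisfies
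\begin{equation*}
\sum_{n\leqslant x}g(n)g(n+\ell)=x\prod_{p\mid P}\Big(1+\frac{2h(p)}{p}\Big)+R,
\end{equation*}
where
\begin{equation*}
|R|\leqslant3x^{1-1/\log z}\exp\bigg(\sum_{p\mid P}\frac{(1+3|h(p)|)^2}{p}\bigg).
\end{equation*}
\end{lemmaB}

We apply this with $h(p)=g(p)-1>-1$. Each factor $1+2h(p)/p$ lies between $0$ and $\exp(2h(p)/p)$, so the main term is at most $xe^{-L/5}$ by (\ref{means}). Since $(1+3|h(p)|)^2\ll1+\lambda^6(p)$, we have $R\ll x\exp(-L^2+O(L))$ by (\ref{mertens}). Hence
\begin{equation}
\sum_{n\leqslant x}g(n)g(n+\ell)\ll\frac{x}{(\log x)^{1/5}}.\label{first}
\end{equation}

\subsection{The unshifted sum and concluding Theorem 1}
\begin{lemmaC}
Let $F\geqslant0$ be multiplicative, and suppose that
\begin{equation*}
\sum_{p\leqslant y}F(p)\log p\leqslant Ay\quad(y\geqslant1),\qquad\sum_p\sum_{\nu\geqslant2}\frac{F(p^\nu)\log p^\nu}{p^\nu}\leqslant A.
\end{equation*}
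Then for $X\geqslant2$,
\begin{equation*}
\sum_{n\leqslant X}F(n)\ll_A\frac{X}{\log X}\exp\bigg(\sum_{p\leqslant X}\frac{F(p)}{p}\bigg).
\end{equation*}
\end{lemmaC}

Our function satisfies $F(p^\nu)\leqslant\varepsilon^{-4}\lambda^6(p^\nu)$ for all $p$ and $\nu$. By (\ref{PNT}) and (\ref{powers}), the hypotheses hold with $A$ depending only on $u$. So (\ref{means}) gives
\begin{equation}
\sum_{n\leqslant2x}F(n)\ll\frac{x}{(\log x)^{1/10}}.\label{second}
\end{equation}
Inserting (\ref{first}) and (\ref{second}) into (\ref{holder}) proves Theorem 1, because $\frac23\cdot\frac15+\frac13\cdot\frac1{10}=\frac16$.\qed

\section{Hecke eigenvalues at primes and prime powers}
This section proves Lemma 2.1.

\subsection{The fractional moment}
We majorize $|\lambda(p)|^{6/5}$ by a polynomial in $\lambda^2(p)$. This method goes back to Elliott, Moreno and Shahidi [E-M-S] and Rankin [Ra], and a cubic is used in [Ho1], \S4.1. We find our cubic by Markov's classical interpolation argument for Gaussian quadrature.

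Let $\phi=(1+\sqrt5)/2$, so that $\phi^{2}$ and $\phi^{-2}$ are the roots of $t^2-3t+1$. For a function $f$ put
\begin{equation*}
E(f):=\frac{\phi^{-1}f(\phi^2)+\phi f(\phi^{-2})}{\sqrt5}.
\end{equation*}
Then $E(1)=E(t)=1$ and $E(t^{j+2})=3E(t^{j+1})-E(t^j)$. Thus $E(t^j)=c_j$ for $0\leqslant j\leqslant3$.

Take $f(t)=t^{3/5}$, and let $Q$ be the polynomial of degree at most $3$ with $Q=f$ and $Q'=f'$ at both points $\phi^{\pm2}$. The fourth derivative of $f$ is negative. By the remainder formula for Hermite interpolation, for each $t>0$ there is a $\xi>0$ with
\begin{equation*}
f(t)-Q(t)=\frac{f^{(4)}(\xi)}{24}(t^2-3t+1)^2\leqslant0.
\end{equation*}
By continuity $f(0)\leqslant Q(0)$ as well. Hence (\ref{mertens}) gives
\begin{equation*}
\sum_{p\leqslant x}\frac{|\lambda(p)|^{6/5}}{p}\leqslant\sum_{p\leqslant x}\frac{Q(\lambda^2(p))}{p}=(E(Q)+o(1))L.
\end{equation*}
Since $1<\phi^{1/5}<1.102$, this proves (\ref{frac}) with
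\begin{equation*}
\kappa:=E(Q)=E(f)=\frac{\phi^{1/5}+\phi^{-1/5}}{\sqrt5}<\frac{2.01}{\sqrt5}<0.899.
\end{equation*}

\begin{remarku}
The unweighted estimate in [Ze], (3.10), saves the factor $\exp\big(\frac32\sum_{p\leqslant z}(1-|\lambda(p)|^{4/3})/p\big)$, up to smaller terms. The distribution $E$ is consistent with (\ref{PNT}), and $\frac32(1-E(t^{2/3}))=0.1410\ldots<1/7$. So that estimate, combined with (\ref{PNT}), falls just short of Holowinsky's exponent.
\end{remarku}

\subsection{Omitted primes and higher prime powers}
A prime in (\ref{omitted}) either lies in $(z,2x]$ or divides $\ell$. By (\ref{range}), the primes in $(z,2x]$ and the primes up to $(\log x)^3$ together contribute $O(\log L)$. At most $\log x$ prime factors of $\ell$ exceed $(\log x)^3$. By (\ref{KS}), each of these contributes $O(p^{-1/3})=O(1/\log x)$. This proves (\ref{omitted}).

Next, $|\alpha_p|=|\lambda(p)-\alpha_p^{-1}|\leqslant1+|\lambda(p)|$. Together with (\ref{hecke}) and (\ref{KS}), this gives
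\begin{equation*}
|\lambda(p^\nu)|\leqslant(\nu+1)(1+|\lambda(p)|)\,p^{(\nu-1)/9}.
\end{equation*}
The inner sum in (\ref{powers}) is therefore $O\big((1+\lambda^6(p))p^{-4/3}\log p\big)$. This is summable over $p$ by (\ref{PNT}) and partial summation.\qed

\section{Elementary Lemmata}
Neither of the remaining proofs involves automorphic forms.

\subsection{Proof of Lemma 2.2}
We expand the product and apply Rankin's trick to the remainders. Murty and Saradha [M-S] combine Rankin's trick with the sieve of Eratosthenes in a similar way.

Extend $h$ multiplicatively to the divisors $d$ of $P$. Write $\omega(d)$ for the number of prime factors of $d$, and put
\begin{equation*}
N_d:=\#\{n\leqslant x:\ d\mid n(n+\ell)\},\qquad X_d:=2^{\omega(d)}x/d.
\end{equation*}
No prime factor of $P$ divides both $n$ and $n+\ell$, so
\begin{equation*}
g(n)g(n+\ell)=\sum_{d\mid(n(n+\ell),P)}h(d)\qquad\textnormal{and hence}\qquad R=\sum_{d\mid P}h(d)(N_d-X_d).
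\end{equation*}
By the Chinese remainder theorem, $N_d$ counts the $n\leqslant x$ in $2^{\omega(d)}$ residue classes modulo $d$. Thus $|N_d-X_d|\leqslant2^{\omega(d)}=(d/x)X_d$. Trivially we also have $|N_d-X_d|\leqslant N_d+X_d$. With $\eta:=1/\log z\leqslant1$, it follows that
\begin{equation*}
|N_d-X_d|\leqslant\min(1,d/x)(N_d+X_d)\leqslant(d/x)^\eta(N_d+X_d).
\end{equation*}
Here $d^\eta\leqslant3^{\omega(d)}$, since $z^\eta=e$. Put $G(n):=\prod_{p\mid(n,P)}(1+3|h(p)|)$. Reversing the expansion, with $3|h(p)|$ in place of $h(p)$, we get
\begin{equation}
x^\eta|R|\leqslant\sum_{n\leqslant x}G(n)G(n+\ell)+x\prod_{p\mid P}\Big(1+\frac{6|h(p)|}{p}\Big).\label{rankin}
\end{equation}
Let $k$ be multiplicative with $k(p)=G^2(p)-1\geqslant6|h(p)|$. By Cauchy's inequality, the sum in (\ref{rankin}) is at most
\begin{equation*}
\sum_{n\leqslant2x}G^2(n)=\sum_{d\mid P}k(d)\Big\lfloor\frac{2x}{d}\Big\rfloor\leqslant2x\prod_{p\mid P}\Big(1+\frac{k(p)}{p}\Big).
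\end{equation*}
Therefore $x^\eta|R|\leqslant3x\prod_{p\mid P}(1+k(p)/p)\leqslant3x\exp\big(\sum_{p\mid P}G^2(p)/p\big)$.\qed

\subsection{Proof of Lemma 2.3}
This is the well-known weak form of an inequality of Hall and of Halberstam and Richert. We recall the standard proof ([H-T], Theorem 01).

Let $q$ run over prime powers. The hypotheses give $\sum_{q\leqslant y}F(q)\log q\leqslant2Ay$. For $n\leqslant X$ we have $\log X\leqslant X/n+\sum_{q\|n}\log q$. Multiplying by $F(n)$, summing, and writing $n=mq$ in the second term, we find
\begin{align*}
(\log X)\sum_{n\leqslant X}F(n)&\leqslant X\sum_{n\leqslant X}\frac{F(n)}{n}+\sum_{m\leqslant X}F(m)\sum_{q\leqslant X/m}F(q)\log q\\
&\leqslant(1+2A)X\sum_{m\leqslant X}\frac{F(m)}{m}.
\end{align*}
The last sum is at most its Euler product over $p\leqslant X$, and so at most $\exp\big(A+\sum_{p\leqslant X}F(p)/p\big)$.\qed

\end{document}
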